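# A necessary and sufficient condition for small embeddings of partial Steiner triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\varepsilon>0$, all large $u$ and all $v\ge u+u^{1/2+\varepsilon}$, we characterise the partial Steiner triple systems of order $u$ that embed in a Steiner triple system of order $v$. The condition is Bryant's conjectured condition with one correction. We deduce that, for large $u$, his original conjecture holds for $v\ge(3u+3)/2$, and we show that this is sharp up to an additive constant. We also show that, for large $u$, an embedding of admissible order $2u-1$ exists exactly when at least $u-1$ pairs are uncovered.

## 1. Introduction

A *partial Steiner triple system* PSTS$(u)$ is a set of edge-disjoint triangles in $K_u$. Its *leave* $L$ is the graph of uncovered edges. An *embedding* of order $v=u+w$ is a triangle decomposition of $K_v$ containing the given triangles. Equivalently, it is a triangle decomposition of the join $L\vee K_w$.

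For a graph $L$ of order $u$, call $(L,w)$ *admissible* if $u+w$ is odd, all degrees of $L$ are congruent to $w$ modulo $2$, and $3$ divides $|E(L)|+uw+\binom w2$. When $L$ is a leave, this says that $v\equiv1,3\pmod 6$, and we then call $v$ admissible.

### Previous results

Bryant and Horsley [6] proved Lindner's conjecture that an embedding exists for every admissible $v\ge2u+1$. Deciding whether a smaller one exists is NP-complete (Colbourn [7]). Smaller embeddings have been constructed only for restricted classes, principally the following.

* Special leaves, including those of maximum degree two [3] and complete bipartite ones [5].
* Leaves with few edges and small maximum degree, for about half or more of the possible orders (Horsley [11]).
* Systems with at most about $u^2/50$ triples, for $u\ge62$ and $v\ge(8u+17)/5$ (Horsley [12]).
* Systems with $b\le cu^2$ triples, where $c$ is a small constant, for some $v\le u+O(\sqrt b)$ (Nenadov, Sudakov and Wagner [15]).
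* Systems in which every point is in at most $(v-4)/8$ triples, for large $v$, by Delcourt and Postle's proof of Nash-Williams' conjecture [8].

A *$w$-residue* of $L$ is a graph $G$, obtained by deleting the edges of some edge-disjoint triangles from $L$, such that
$$|E(G)|=\tfrac12w(u-w+1)+3t\qquad\text{with }t\ge0 .$$
We call $t$ the *slack*. It is an integer if $(L,w)$ is admissible, and
$$\sum_x\bigl(w-\deg_G x\bigr)=w(w-1)-6t. \tag{1}$$

In 2002 Bryant [3] conjectured that, for admissible $(L,w)$, the graph $L\vee K_w$ has a triangle decomposition if and only if some $w$-residue of $L$ is $w$-edge-colourable. Bryant, De Vas Gunasekara and Horsley [4] disproved this and asked two questions. Is it NP-complete to decide whether an embedding of order $2u-1$ exists? Does a $w$-residue of maximum degree at most $w-1$ guarantee a decomposition?

### New results

Call a proper $w$-edge-colouring *separating* if no two vertices of degree $w-2$ miss the same pair of colours.

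**Theorem 1.** *For every $\varepsilon>0$ there is $w_0$ with the following property. Let $(L,w)$ be admissible, with $w\ge w_0$ and $u\le w^{2-\varepsilon}$. Then $L\vee K_w$ has a triangle decomposition if and only if some $w$-residue of $L$ has a separating colouring.*

In this range, therefore, the obstruction found in [4] is the only one missing from Bryant's conjecture.

**Theorem 2.** *Under the same hypotheses, $L\vee K_w$ has a triangle decomposition whenever some $w$-residue has maximum degree at most $w-1$.*

In both theorems, sufficiency holds with no restriction on $u$ if the slack is at least $\varepsilon w^2$. By (1), the degree condition of Theorem 2 itself forces $u\le\binom w2$. For large $w$, the second question of [4] thus remains open only when $u=w^{2-o(1)}$ and the slack is $o(w^2)$. We do not settle that case.

**Theorem 3.** *Bryant's conjecture is true whenever $w$ is sufficiently large and $u\le2w-3$. For every sufficiently large $w\equiv0\pmod6$, it is false for the leave of some PSTS$(2w+7)$.*

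For somewhat larger $v$, no colouring condition is needed.

**Theorem 4.** *Let $u$ be sufficiently large and let $v=u+w\ge11u/7$ be admissible. A PSTS$(u)$ has an embedding of order $v$ if and only if its leave has a $w$-residue of maximum degree at most $w$.*

**Corollary 5.** *Let $u$ be sufficiently large.*

1. *If $2u-1$ is admissible, a PSTS$(u)$ has an embedding of order $2u-1$ if and only if its leave has at least $u-1$ edges.*
2. *For each fixed $k$, the existence of an embedding of order $2u-k$ is decidable in polynomial time.*
3. *A PSTS$(u)$ with an embedding of order $v$ has one of every admissible order $v'\ge\max(v,\,3u+1-v)$.*

So the answer to the first question of [4] is no, unless P = NP.

### Method and tools

The path switchings we use go back to [1, 6], and Lemma 8 adapts Vizing's fan argument, as in [6, 12]. We repeatedly shrink the set of colours, in the spirit of iterative absorption [2, 10]. The main new step is Lemma 9. It uses random switches to concentrate the missing colours of many vertices on a small palette. After boundedly many rounds, the remaining problem concerns an almost complete graph.

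We use the standard edge-colouring theorems of König and Vizing (see [16]), the Chernoff, Hoeffding and Azuma inequalities, and the following two results.

**Theorem A** ([10]; see [13, Theorem 2.2]). *There is $h$ such that for every $p_0>0$ there is $c>0$ with the following property. Let $H$ be a graph of sufficiently large order $n$ and density $p\ge p_0$, with even degrees and $3\mid|E(H)|$. If any $j\le h$ vertices have $(1\pm c)p^jn$ common neighbours, then $H$ has a triangle decomposition.*

**Theorem B** (Keevash [13, Theorem 3.2], [14, Theorem 7.8]). *There is $\gamma>0$ such that the following holds for large $n$. Let $|W|=n$ and $n/2\le|Z|\le2n$. Let $\Lambda$ be obtained from $\overline{K_Z}\vee K_W$ by deleting the edges of a subgraph of maximum degree at most $\gamma n$. Suppose that every vertex of $Z$ has even degree and every vertex of $W$ has equally many neighbours in $Z$ and in $W$. Then $\Lambda$ decomposes into triangles, each with one vertex in $Z$.*

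Theorem B is the case $H=K_3$, $\mathcal P=(\{1,2\},\{3\})$ of the cited theorem. The degree conditions give divisibility, and typicality is automatic for small $\gamma$. We fix $h\ge7$ as in Theorem A, and write $x\sim y$ for $x=(1+o(1))y$.

## 2. Colourings with stubs

A *system* with a palette $W$ of $n$ colours is a loopless multigraph together with *stubs* (half-edges with one end vertex), such that every vertex meets exactly $n$ edges and stubs. A *colouring* assigns colours to the edges and stubs so that each vertex sees each colour once.

A *token* is a set of two stubs at one vertex, and its *pair* is the set of their colours. A *state* is a colouring together with a set of disjoint tokens having distinct pairs. Stubs outside the tokens are *free*. A pair of colours that is not the pair of a token is a *hole*. The system is *solvable* if it has a state with no free stubs.

Our basic example is a residue $G$ with $w-\deg_Gx$ stubs at each vertex $x$. An edge $xy$ of colour $a$ represents the triangle $xya$ of $G\vee K_W$. A token at $x$ with pair $ab$ represents the triangle $xab$. A state with no free stubs is then a triangle packing of $G\vee K_W$ whose uncovered edges are exactly the holes.

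A system is *tight* if it has $n(n-1)$ stubs and its number of vertices is congruent to $n-1$ modulo $2$. In that case, the number of stubs of each colour is also congruent to $n-1$ modulo $2$. A colouring is *balanced* if each colour is on exactly $n-1$ stubs. Each colour is then on as many free stubs as there are holes containing it.

**Switching.** For colours $a\ne b$, the edges and stubs coloured $a$ or $b$ form cycles and *$ab$-paths*. Both ends of an $ab$-path are stubs. Whenever $ac$ and $bc$ are both pairs of tokens, glue the $a$-stub of the first token to the $b$-stub of the second. The paths that result after all these gluings are the *$ab$-chains*. To *switch* a path or chain is to exchange $a$ and $b$ on it.

Every free stub coloured $a$ or $b$ is an end of a chain. So is the $a$-stub of a token $ac$ when $bc$ is a hole. Switching its chain fills the hole $bc$ and opens the hole $ac$. The same holds with $a$ and $b$ interchanged. Glued tokens merely exchange their pairs, and a token $ab$ keeps its pair. Hence switching any set of $ab$-chains gives a state with the same $ab$-chains. In particular, *switching a chain that starts at a free stub fills at most one hole.*

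**Packets.** A *packet* is a designated set of free stubs at one vertex. Packets are disjoint, and a stub that joins a token leaves its packet. Let $\Lambda$ be the graph whose vertices are the colours and the packets. Two colours are adjacent if they form a hole, and each packet is adjacent to the colours of its stubs. Write $N(T)$ for the common neighbourhood of a set $T$ in $\Lambda$.

**Partitions.** A *partition* means either $\{W\}$ or a partition of $W$ into two parts of size at least $n^{9/10}$. Unless one is specified, we use $\{W\}$. A stub is *in* a part if its colour is. The partition is *fair* if each part $Q$ contains $|Q|(n-1)$ stubs.

For parts $Q,Q'$, possibly equal, let $\delta(Q,Q')$ be the proportion of holes among the pairs with one colour in $Q$ and the other in $Q'$. A *rearrangement* is a state with the same tokens in which every stub stays in its part. It preserves these densities, fairness, and the number of stubs that each packet has in each part.

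## 3. Three switching lemmas

Throughout this section $n$ is large.

**Lemma 6 (mixing).** *Given a state with at most $n^2$ packets, a partition, and a family $\mathcal Y$ of packets, there is a rearrangement with the following properties, with uniform error terms.*

**(M1)** *Let $X$ be a part or $\mathcal Y$, let $T$ be a set of at most $h$ vertices of $\Lambda$, and let $Q$ be a part. Put $f(a)=|X\cap N(T\cup\{a\})|$. If the mean $\mu$ of $f$ on $Q\setminus T$ is at least $\log^3n$, then $f(a)\sim\mu$ for all $a\in Q\setminus T$.*

**(M2)** *Let $a_1,\dots,a_j$ be distinct colours in parts $Q_1,\dots,Q_j$, where $j\le h$, and let $Q$ be a part. If $\mu=|Q|\prod_i\delta(Q_i,Q)\ge\sqrt n$, then $|Q\cap N(\{a_1,\dots,a_j\})|\sim\mu$.*

*If the system is tight and the partition is fair, the rearrangement can be chosen balanced.*

*Proof.* Choose a rearrangement uniformly at random. Fix $X$, $T$, and colours $a,b\notin T$ in one part. The rearrangements fall into classes under switching of $ab$-chains. Conditional on the class, the chains are switched independently with probability $1/2$.

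The set $Y=(X\cap N(T))\setminus\{a,b\}$ is constant on a class. Let $g(a)$ and $g(b)$ count the neighbours of $a$ and $b$ in $Y$. Their sum $S$ is also constant on the class. Each vertex of $Y$ adjacent to exactly one of $a,b$ corresponds to one end of a chain. Therefore
$$g(a)-g(b)=\sum_C\pm\xi_C,$$
where the sum is over chains, the signs are independent, $|\xi_C|\le2$ and $\sum|\xi_C|\le S$. Since $f$ and $g$ differ by $0$ or $1$, Hoeffding's inequality gives
$$|f(a)-f(b)|\le\sqrt{f(a)+f(b)}\,\log n+1 \tag{2}$$
with failure probability at most $2e^{-(\log n)^2/4}$. There are polynomially many choices of $X,T,a,b$, so some rearrangement satisfies all the inequalities (2). Applying (2) to the largest and smallest values of $f$ gives (M1).

We prove (M2) by induction on $j$. The case $j=1$ is (M1) with $T=\emptyset$. For $j>1$, put $T=\{a_1,\dots,a_{j-1}\}$. We have $\delta(Q_j,Q)|Q_j|\ge n^{2/5}$, so by (M1) every colour in $Q$ has $(1+o(1))\delta(Q_j,Q)|Q_j|$ neighbours in $Q_j$. By induction and double counting, the mean of $|Q\cap N(T\cup\{a\})|$ over $a\in Q_j\setminus T$ is $(1+o(1))\mu$. Now apply (M1).

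Finally, suppose that the system is tight and the partition is fair. If the colouring is unbalanced, some part contains a colour $a$ on at least $n+1$ stubs and a colour $b$ on at most $n-3$. Some $ab$-chain then has both ends coloured $a$, and switching it reduces the imbalance. So balanced rearrangements exist.

Choose a balanced rearrangement uniformly. Within a class, balance means that exactly half of the $2m\le n$ chains with equally coloured ends have their ends coloured $a$. This event has probability $\binom{2m}m4^{-m}\ge1/(n+1)$. Conditioning on it multiplies the failure probabilities by at most $n+1$, so the same union bound applies. ∎

**Lemma 7 (pairing).** *Let $S$ be a set of free stubs at one vertex, with $|S|$ even and at least $4$. Suppose that $\delta(Q,Q')\ge n^{-1/20}$ whenever $Q$ and $Q'$ are parts containing stubs of $S$. Then $S$ can be partitioned into tokens, after a recolouring that retains all existing tokens and keeps every stub in its part.*

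*Proof.* We increase the number of tokens in $S$ one at a time. Since $|S|\le n$, the densities change negligibly. Before each step apply Lemma 6. Any two colours in the relevant parts then have at least $\sqrt n$ common neighbours in each relevant part.

Suppose first that $S$ has three free stubs, coloured $a,c,c'$. Choose $b\ne a$ in the part of $a$ such that $bc$ and $bc'$ are holes. Switch the $ab$-chain from the $a$-stub. At least one of the two holes survives, and it gives a new token.

Otherwise $S$ has exactly two free stubs, coloured $a,c$, and contains a token with pair $pq$. Choose two further colours, $b$ in the part of $a$ and $e$ in the part of $c$, such that $bc$, $bp$, $be$ and $eq$ are holes.

Switch the $ab$-chain from the $a$-stub. If $bc$ is still a hole, we are done. If not, it is the only hole filled, and we switch the $ce$-chain from the $c$-stub. If $be$ is still a hole, we are done. If not, $bp$ and $eq$ are both still holes, and we replace the token $pq$ by two tokens $bp$ and $eq$. ∎

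We call this *pairing up* $S$.

**Lemma 8 (elimination).** *In a balanced state of a tight system, let $b$ be a colour, and let $C$ be the set of colours forming holes with $b$. Suppose that every free $b$-stub lies in a packet with at least two stubs coloured from $C$. Then, using only switches between colours of $C$, we can put every free $b$-stub into a token with another stub of its packet.*

*Proof.* Exactly $|C|$ packets contain a $b$-stub. In each, choose two stubs coloured from $C$. Call the packet *served* if its $b$-stub forms a token with a chosen stub. Maximise the number of served packets over all permitted recolourings. Suppose that $P_0$ is unserved. Then $ab$ is a hole for some $a\in C$.

Let $c_1$ be the colour of a chosen stub of $P_0$. While $bc_j$ is not a hole, let $P_j$ be the packet served with pair $bc_j$, and let $c_{j+1}$ be the colour of its other chosen stub. If some $bc_{j+1}$ is a hole, we can *shift*: serve $P_m$ with $bc_{m+1}$ for each $0\le m\le j$. This contradicts maximality.

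So there is a first repetition $c_{j+1}=c_i$, where $1\le i<j$. The free $c_i$-stubs of $P_{i-1}$ and $P_j$, and the $c_i$-stub of the token serving $P_i$, are three distinct ends of $ac_i$-chains.

If the chain from $P_{i-1}$ does not end at that token, switch it and shift along $P_0,\dots,P_{i-1}$. Otherwise the chain from $P_j$ is a different chain. Switch it and shift along $P_0,\dots,P_j$. In either case the last packet uses the hole $ab$, and one more packet is served, a contradiction. ∎

After applying Lemma 8 we can *eliminate* $b$. Delete all edges and stubs of colour $b$, add a new vertex, and turn the $n-1$ stubs that were paired with $b$-stubs into edges to that vertex. This gives a state of a tight system with palette $W\setminus\{b\}$. Every other colour loses exactly one stub, so fairness is preserved.

If the new system is solvable, so is the old one. Indeed, reverse the construction. The restored tokens have distinct pairs, because the edges at the new vertex have distinct colours.

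## 4. Shrinking the palette

Fix $\varepsilon>0$, an integer $i_0>\max(101,100/\varepsilon)$, and a constant $K\ge3$ with $2e^{-K}<\gamma$. In this section and the next we consider a sequence of instances with $w\to\infty$, and put $\ell=\lfloor w^{1/i_0}\rfloor$.

For $100\le i\le i_0$, a *level-$i$ state* is a state of a tight system with $n\sim\ell^i$ colours and $o(n^2)$ tokens, whose free stubs are partitioned into packets of a common even size $d$, where
$$d\sim5^{\,i-101}K\ell^{100}\quad(i\ge101),\qquad d\sim(1-e^{-K})\ell^{100}\quad(i=100).$$
The number of packets is then $M\sim n^2/d$.

Consider a level-$i$ state with $i\ge101$. Put
$$k=\lfloor n/\ell\rfloor,\qquad \tau=\begin{cases}1/5&i>101,\\ 1&i=101,\end{cases}\qquad d^*=\tau k(1-e^{-d/k}).$$
Then $d^*=\Theta(d)$, and $d^*$ is asymptotic to the packet size required at level $i-1$.

**Lemma 9 (concentration).** *There are a balanced rearrangement, a set $A$ of $k$ colours and an even integer $d'\sim d^*$ such that:*

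1. *each colour is in $o(n)$ tokens, and $o(k^2)$ tokens have both colours in $A$;*
2. *at least $k^2/d'$ packets have at least $d'$ stubs in $A$;*
3. *every packet has at most $d/2$ stubs in $A$.*

*Proof.* By Lemma 6, we may assume that the colouring is balanced and that each colour is in $o(n)$ tokens. No token will change colour below.

*Blocks.* Order the colours at random, and divide the first $k\ell$ into $k$ consecutive blocks of size $\ell$. Let $A$ consist of the first colour of each block. For each packet and each block containing one of its colours, call the packet's earliest stub in that block a *candidate*.

A given block misses a given packet with probability
$$\binom{n-d}{\ell}\Big/\binom n\ell=e^{-(1+o(1))d/k}.$$
Apply Azuma's inequality to the positions of the $d$ colours of a packet, and take a union bound over packets. With probability $1-o(1)$, every packet has $(1+o(1))d^*/\tau$ candidates and $o(d)$ stubs in $A$. By Markov's inequality, property 1 also holds with probability $1-o(1)$. Fix such an ordering.

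*Marks.* Select packets independently with probability
$$\rho=\frac{2k^2}{Md^*}=\Theta(\ell^{-2}).$$
Independently, toss for each candidate a coin with success probability $\tau$. *Mark* a candidate if its packet is selected and its coin succeeds. With probability $1-o(1)$, there are $(2+o(1))k^2/d^*$ selected packets, each with $(1+o(1))d^*$ marked stubs.

The candidates in one block lie in distinct packets. Hence *the marks within any one block are independent.*

*Switches.* Treat the blocks in turn. In a block with first colour $a$, process the other colours $b$ in order, as follows.

Consider the current $ab$-paths, without gluing. By balance, equally many have both ends coloured $a$ as have both ends coloured $b$. Pair the former with the latter, by a fixed rule depending only on the colour classes $a$ and $b$. A *group* is one of these pairs of paths, or a single path with differently coloured ends. A group contains at most two $b$-stubs, and switching it preserves balance.

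Call a group and its stubs *blocked* if it contains a stub of a token or a marked stub currently coloured $a$. Switch every unblocked group that contains a marked $b$-stub.

A marked stub that has colour $a$ keeps that colour. So every marked stub finishes in $A$, unless it was blocked when its own colour was processed. In that case call it *lost*.

*Few stubs are lost.* A block contains at most $\rho\ell n=o(n)$ marked stubs in expectation, and the colours $a,b$ are in $o(n)$ tokens. So the expected number of blocked $b$-stubs is $o(n)$.

Switches in other blocks do not affect the colour classes in this block. The set of blocked $b$-stubs is therefore determined by the marks on earlier colours of the same block, and is independent of the marks on $b$-stubs. Summing over $b$, the expected number of lost stubs is $o(\rho n^2)=o(k^2)$.

By Markov's inequality, with probability $1-o(1)$ all but $o(k^2/d^*)$ selected packets lose only $o(d^*)$ marked stubs. This gives property 2 for a suitable even $d'\sim d^*$.

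*No packet gains too much.* If $i=101$, property 3 holds because $k\le d/2$. Let $i>101$. Condition on the selected packets, and expose the coins colour by colour as the process runs.

A stub of original colour $b\notin A$ can enter $A$ only when $b$ is processed, and only if one of the at most two $b$-stubs in its group is marked. Given the past, this has probability at most $2\tau=2/5$. The stubs of a packet have distinct original colours. By Azuma's inequality, with probability $1-o(1)$ every packet gains at most $(2/5+o(1))d$ stubs in $A$. Each began with $o(d)$, so property 3 follows. ∎

**Lemma 10 (descent).** *Given a level-$i$ state with $i\ge101$, there is a system with a level-$(i-1)$ state whose solvability implies that of the given system.*

*Proof.* Apply Lemma 9 and put $B=W\setminus A$. The partition $\{A,B\}$ is fair, and we use it until Step 5. Put $s=2\ell$. Note that
$$M=O(k^2\ell^{-98}),\qquad k/\ell\ge n^{9/10},\qquad \ell/\log^3n\to\infty .$$
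Write $h_A$, $h_B$ and $h_{AB}$ for the current numbers of holes inside $A$, inside $B$, and between the parts. At present all three hole densities are $1-o(1)$.

Let $R$ be the largest multiple of $d'$ not exceeding $2h_A-k^2/\ell$. Then $R\sim k^2$ and $R\le k^2$. From each of $R/d'$ packets, split off a *reserved packet* consisting of $d'$ stubs in $A$. These will be the packets at the next level.

What remains of the original $M$ packets are the *ordinary packets*. Let an ordinary packet $P$ have $\alpha_P$ stubs in $A$ and $\beta_P$ in $B$. Its size is even, and $\alpha_P\le d/2\le\beta_P$.

By fairness, $A$ contains $2h_A+h_{AB}$ free stubs and $B$ contains $2h_B+h_{AB}$. So, throughout Steps 1–3,
$$2h_B=2h_A-R-\sum_{P\text{ ordinary}}(\alpha_P-\beta_P). \tag{3}$$

*Step 1: packets with few stubs in $A$.* In each ordinary packet with $\alpha_P<s$, pair up a set of $s$ stubs that includes all its stubs in $A$. This creates at most $sM/2=o(k^2)$ tokens, so Lemma 7 applies throughout. Every ordinary packet now has $\alpha_P=0$ or $\alpha_P\ge s$.

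*Step 2: creating a surplus in $A$.* If $\alpha_P=0$, pair up all the remaining stubs of $P$. Otherwise pair up $\beta_P-\alpha_P+s$ of its stubs in $B$. In both cases the set is contained in $B$ and has even size at least $4$.

During this step $\alpha_P-\beta_P\le s$ for every $P$. So (3) gives
$$2h_B\ge k^2/\ell-2sM\ge k^2/(2\ell).$$
Hence $\delta(B,B)\ge\ell^{-3}/3\ge n^{-1/20}$, and Lemma 7 applies throughout. Afterwards,
$$\text{every nonempty ordinary packet has even size and satisfies }\alpha_P-\beta_P\ge s. \tag{4}$$

*Step 3: filling the holes inside $B$.* Suppose that $B$ contains a hole. Let $\mathcal Y$ be the family of packets with at least $\ell^2$ stubs in $B$, and apply Lemma 6.

There are at least $h_{AB}\sim kn$ free stubs in $B$, and at most $M\ell^2=o(kn)$ of them lie in packets outside $\mathcal Y$. By (M1), each $b\in B$ is adjacent to at least $k/2$ packets of $\mathcal Y$. For fixed $b$, the mean over $b'\in B\setminus\{b\}$ of $|\mathcal Y\cap N(\{b,b'\})|$ is therefore at least
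$$\frac{(k/2)(\ell^2-1)}{n}\ge\frac\ell3 .$$
By (M1) again, any two colours of $B$ occur together in some packet. So we can fill the hole with a token from an ordinary packet. This preserves (4) and $h_{AB}$. Repeat until $h_B=0$.

*Step 4: eliminating most of $B$.* While $|B|>\lceil k/\ell\rceil$, proceed as follows, maintaining (4), fairness, $h_B=0$ and $\delta(A,B)=1-o(1)$.

Apply the balanced form of Lemma 6. Every colour of $A$ then forms holes with a proportion $1-o(1)$ of $B$. For a nonempty ordinary packet $P$, the mean over $b\in B$ of $|A\cap N(\{P,b\})|$ is thus $(1-o(1))\alpha_P\ge\ell$. By (M1), this quantity is at least $2$ for every $b\in B$.

All free stubs in $B$ lie in ordinary packets, so Lemma 8 applies to every $b\in B$, with $C\subseteq A$. Apply it to a colour $b\in B$ in the fewest holes, and eliminate $b$. This choice ensures that $\delta(A,B)$ does not decrease. Each packet involved loses one stub in each part, so (4) is preserved. The reserved packets keep all their stubs, and these stay in $A$.

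*Step 5: clearing the ordinary packets.* The system is tight and now has $n'=k+\lceil k/\ell\rceil\sim\ell^{i-1}$ colours. The reserved packets contain $R\sim k^2$ of its $n'(n'-1)$ stubs. So there are only $o(k^2)$ other stubs, and the hole density stays $1-o(1)$ however these are paired.

By (4) and Lemma 7, with the trivial partition, we can pair up every nonempty ordinary packet. The result is a level-$(i-1)$ state. ∎

**Lemma 11.** *A system with a level-$100$ state is solvable.*

*Proof.* Apply the balanced form of Lemma 6. In $\Lambda$, every colour has equally many neighbours among the colours and among the packets, namely $(1-o(1))n$ of each. Every packet has even degree $d\sim(1-e^{-K})n$, and there are $M\sim n/(1-e^{-K})$ packets.

Since $2e^{-K}<\gamma$, Theorem B applies with $Z$ the set of packets. Each triangle $Pab$ of the decomposition specifies a token in $P$ with pair $ab$. These tokens use every free stub and every hole exactly once. ∎

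## 5. Proof of Theorem 1

*Necessity.* Given a triangle decomposition of $L\vee K_W$, let $G$ consist of the edges of $L$ whose triangles meet $W$. Colour each such edge by the third vertex of its triangle. This is a proper $w$-edge-colouring.

A vertex $x$ lies in $(w-\deg_Gx)/2$ triangles having an edge inside $W$. These edges are all distinct, so (1) shows that $G$ is a $w$-residue. If $\deg_Gx=w-2$, the edge in question is the pair of colours missing at $x$. Hence the colouring is separating.

*Sufficiency.* We also prove the version in which $t\ge\varepsilon w^2$ replaces $u\le w^{2-\varepsilon}$. Suppose that there are counterexamples with $w\to\infty$, and pass to a subsequence on which $t/w^2$ converges.

Let $G$ be the residue. Attach $w-\deg_Gx$ stubs to each vertex $x$; this number is even. The separating colouring gives a state with a token at every vertex having exactly two stubs.

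Suppose first that $t/w^2$ has a positive limit. By (1), every state has at least $3t$ holes. So Lemma 7 lets us pair up the free stubs, vertex by vertex. The holes then form a graph with $3t$ edges. Its degrees are even, because the number of stubs of each colour is congruent to $u$, and hence to $w-1$, modulo $2$. After a rearrangement satisfying (M2), Theorem A decomposes this graph into triangles. This completes a decomposition of $G\vee K_w$.

Now suppose that $t=o(w^2)$, so that $u\le w^{2-\varepsilon}$. Choose an even $d\sim5^{\,i_0-101}K\ell^{100}$. Then $ud=o(w^2)$. At each vertex with at least four stubs, pair up an even number of them, between $4$ and $d+2$, so that the number left is divisible by $d$. The total number of tokens stays $o(w^2)$, so Lemma 7 applies. Divide the remaining stubs into packets of size $d$.

Next add $t$ disjoint copies of the following gadget. Take a triangle $y_1y_2y_3$, join each $y_j$ to a new vertex $x_j$ by $w-2$ parallel edges, and attach two stubs to each $x_j$. In any colouring, the three pairs of stubs have colours $ab$, $bc$ and $ca$, where $a,b,c$ are the colours on the triangle. Any three distinct colours can occur.

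The hole density stays $1-o(1)$, so we can successively colour each gadget according to a triangle of holes and make its three pairs of stubs into tokens. By (1), the enlarged system is tight, and we have a level-$i_0$ state.

By Lemma 11 and $i_0-100$ applications of Lemma 10, this system is solvable. In a solution, every pair of colours belongs to exactly one token. Each gadget supplies a triangle inside $W$, and the edges and tokens of $G$ supply the other triangles of a decomposition of $G\vee K_w$.

In both cases, adding the triangles deleted from $L$ gives a decomposition of $L\vee K_w$, a contradiction. ∎

## 6. Finding separating colourings

**Lemma 12.** *Let $w$ be large, and let $G$ be a $w$-edge-colourable graph with all degrees congruent to $w$ modulo $2$. Suppose that at most $\binom w2-w^{39/20}$ vertices have degree $w-2$, and that each of them has at least two neighbours of degree less than $w$. Then $G$ has a separating colouring.*

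*Proof.* Attach stubs as before, and let $D$ be the set of vertices with exactly two stubs. Call a state *optimal* if its tokens all lie at vertices of $D$ and, subject to this, their number is maximum. Every optimal state has the following property.

> $(*)$ If a vertex of $D$ has free stubs coloured $a,c$, and $bc$ is a hole, then the $ab$-chain from its $a$-stub ends at the $a$-stub of a token with pair $ac$.

Otherwise we could switch that chain and add a token.

Take an optimal state satisfying (M2). The hole density is at least $w^{-1/20}$, so any seven colours have at least $\sqrt w$ common neighbours in $\Lambda$.

Suppose that $x\in D$ has free stubs, coloured $a_0,c_0$. By optimality, $a_0c_0$ is the pair of a token, at a vertex $y$ say. Choose a neighbour $z\ne y$ of $x$ with at least two stubs. Let two of these have colours $p,q$, and let the edge $xz$ have colour $r$.

Choose three further colours $a,c,s$ that form holes with one another and with each of $a_0,c_0,p,q,r$. Switch the $a_0a$-chain from $x$, and then the $c_0c$-chain from $x$. By $(*)$, both chains end at $y$. The edge $xz$ keeps its colour. So do the two stubs at $z$: if one has colour $a_0$ or $c_0$, then by the choice of $a,c$ it is an end of a different chain.

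Call the resulting state $\sigma$. In $\sigma$, the stubs at each of $x$ and $y$ have colours $a,c$. The pairs $as$ and $cs$ are holes, as are all pairs between $\{a,c,s\}$ and $\{p,q,r\}$. Let $\Pi$ be the walk in $\sigma$ that leaves $z$ along colour $s$ and follows colours $s,r$ alternately, passing through gluings. We claim that $\Pi$ ends at a token with pair $rq$.

To see this, switch the $ap$-chain from $x$, which by $(*)$ ends at $y$. The $p$-stub at $z$ is unchanged, because it is free or its token has pair $pq$, and $aq$ is a hole. Also, no token containing $r$ or $s$ changes. The only one that could change has pair $pr$, and its $p$-stub is an end of a different chain because $ar$ is a hole.

Now $x$ and $z$ both have $p$-stubs. Recolour these two stubs with $r$, and recolour $xz$ with $p$. Make the stubs at $x$ into a token, filling the hole $rc$, and dissolve the token at $z$ if there is one. By optimality there was one, so $z\in D$ and the new state is optimal.

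The free stubs at $z$ have colours $r,q$, and $sq$ is a hole. By $(*)$, the $rs$-chain from the $r$-stub at $z$ ends at a token with pair $rq$. This chain avoids the new $r$-stub at $x$, which is itself an end because $sc$ is a hole. Apart from its first stub, the chain is therefore exactly $\Pi$. This proves the claim.

The roles of $p$ and $q$ in $\sigma$ are symmetric, so $\Pi$ also ends at a token with pair $rp$. This is impossible. Hence every vertex of $D$ has a token, and the colouring is separating. ∎

**Proof of Theorem 2.** By parity the residue has maximum degree at most $w-2$, so it is $w$-edge-colourable by Vizing's theorem. By (1), the number of vertices of degree $w-2$ is at most $\min\{u,\binom w2-3t\}$. So Lemma 12 applies if $u\le w^{2-\varepsilon}$ or $t\ge\varepsilon w^2$. Now use the corresponding version of Theorem 1. ∎

*Remark.* Lemma 12 also shows that every $d$-regular graph of large order $n$ with $d\ge(\sqrt2+\varepsilon)\sqrt n$ has a vertex-distinguishing proper edge-colouring with $d+2$ colours. Gao, Shan and Wang [9] proved this for even $n$ and $d\ge(1+\varepsilon)n/2$.

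## 7. Consequences

**Proof of Theorem 3.** Necessity in Bryant's conjecture was shown in Section 5. For sufficiency, let $u\le2w-3$, and let $G$ be a $w$-edge-colourable $w$-residue with as few edges as possible. Then $G$ is triangle-free or has slack $0$, since otherwise we could delete a triangle.

By Lemma 12 and Theorem 1, it suffices to show that every vertex $x$ of degree $w-2$ has two neighbours of degree less than $w$. Suppose instead that $x$ has a set $Y$ of $w-3$ neighbours of degree $w$. Since $2w-2>u$, each edge from $x$ to $Y$ lies in a triangle. So the slack is $0$.

Each vertex of $Y$ has at least three neighbours outside $Y\cup\{x\}$. Hence
$$\sum_z(w-\deg_Gz)\le2+(u-w+2)w-3(w-3)<w(w-1),$$
which contradicts (1).

For the counterexample, let $w\equiv0\pmod6$ and $m=w+1$. Take disjoint sets $P,Q,F$ of sizes $m,m,5$. Let $J$ be a bipartite graph between $P$ and $Q$ whose components are a three-edge star centred at $x\in P$, a three-edge star centred at $y\in Q$, and $m-4$ single edges. Let $L$ consist of $K_{P,Q}-J$ and a $5$-cycle on $F$.

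Then $u=2w+7$ and $\sum_z(w-\deg_Lz)=5w-6$. So $(L,w)$ is admissible and $L$ is a $w$-residue of itself. It is the only one, since $L$ is triangle-free. It is $w$-edge-colourable, by König's theorem applied to $K_{P,Q}-J$.

In any $w$-edge-colouring, each colour misses equally many vertices of $P$ and of $Q$. The vertices $x,y$ have degree $w-2$, and all other vertices of $P\cup Q$ have degree $w$. So $x$ and $y$ miss the same pair, and $L\vee K_w$ has no triangle decomposition.

It remains to show that $L$ is a leave, by decomposing its complement. The complement consists of $J$, $K_P$, $K_Q$, $K_{F,P\cup Q}$ and a $5$-cycle $f_1f_2f_3f_4f_5$.

Partition $J$ into matchings $J_1,J_2,J_3$ of sizes $3,3,m-4$, and extend the edges of $J_i$ to triangles with $f_i$. Extend $f_4f_5$ to a triangle with a vertex of $P$. Extend $f_2f_3$, $f_3f_4$, $f_1f_2$ and $f_5f_1$, in that order, with distinct available vertices of $Q$. This is possible because $J_3$ misses four vertices of $Q$, while $J_1$ and $J_2$ each cover only three.

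Each $f_i$ now has an even number of unused edges to each of $P$ and $Q$. Cover them by triangles, using edge-disjoint matchings inside $P$ and inside $Q$. Treat $f_3$ first. The other vertices have at least $m-5$ unused edges to each side, so their matchings exist by Dirac's theorem.

What remains is a graph on $P$ and a graph on $Q$. Both have even degrees and minimum degree at least $m-6$. They have $\binom m2-(2m-2)$ and $\binom m2-(2m-5)$ edges, and both numbers are divisible by $3$. Theorem A decomposes them. ∎

**Proof of Theorem 4.** Necessity is clear. For sufficiency, take a $w$-residue $G$ of maximum degree at most $w$ with as few edges as possible. Again $G$ is triangle-free or has slack $0$. Since $u\le7w/4\le2w-3$, by Theorem 3 it suffices to show that $G$ is $w$-edge-colourable.

If it is not, take a minimal subgraph $H$ that is not $w$-edge-colourable. It has maximum degree $w$. Vizing's adjacency lemma states that, for every edge $xy$ of $H$, the vertex $x$ has at least $w-\deg_Hy+1$ neighbours of degree $w$ other than $y$.

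In particular, two vertices of degree $w$ are adjacent. They lie in a triangle because $2w>u$. So the slack is $0$, and
$$2|E(G)|=w(u-w+1)\le\tfrac14(3w^2+4w).$$

Let $y$ have minimum degree $j$ in $H$. By the adjacency lemma, $y$ has a neighbour $x$ of degree $w$. Applying the lemma to $xy$ shows that $H$ has at least $w-j+2$ vertices of degree $w$. Since $H$ has at least $w+1$ vertices,
$$2|E(H)|\ge(w-j+2)w+(j-1)j\ge\tfrac14(3w^2+6w-1),$$
a contradiction. ∎

**Proof of Corollary 5.**

(1) Apply Theorem 4 with $w=u-1$. The degree condition is automatic, and $w(u-w+1)/2=u-1$.

(2) We may assume that $k\ge1$, that $2u-k$ is admissible, and that $u$ is large in terms of $k$. Put $w=u-k$, and let $Y$ be the set of vertices of degree greater than $w$ in the leave. By Theorem 4, we must decide whether deleting edge-disjoint triangles can reduce these degrees to at most $w$ while leaving at least $w(k+1)/2$ edges. Each vertex of $Y$ needs at most $(k-1)/2$ triangles.

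If $|Y|<30k$, it suffices to try all sets of at most $15k^2$ triangles.

If $|Y|\ge30k$, the answer is always yes. While some $y\in Y$ lies in fewer than $(k-1)/2$ deleted triangles, delete a triangle through $y$ whose vertices all lie in $Y$ and in fewer than $3k$ deleted triangles. At most $k|Y|/2$ triangles are ever deleted, so at least $|Y|/2\ge15k$ vertices are eligible. Each eligible vertex has fewer than $7k$ non-neighbours in the current graph, so the required triangle exists. At the end, at least $|Y|(w-3k)/2\ge w(k+1)/2$ edges remain.

(3) Let $v=u+w$ and $v'=u+w'>v$. The given embedding provides a $w$-residue $G$ of maximum degree at most $w<w'$. Since $w+w'\ge u+1$, we have $w'>u/2$ and $w'(u-w'+1)\le w(u-w+1)$. So $G$ is also a $w'$-residue, and Theorem 2 applies. ∎
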